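# The Cut Complexity of Envy-Free Cake Cutting for Three Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many cuts a discrete protocol needs in order to divide a whole cake among three players without envy. The Selfridge–Conway protocol uses five cuts, and Stromquist proved that no finite protocol can manage with two. We show that the answer is four. A bounded Robertson–Webb protocol always finds an envy-free allocation with at most four cuts, while no finite protocol, bounded or not, can guarantee three. We also show that no finite protocol finds a connected envy-free division of a pie among $n\ge 3$ players.

## 1 Introduction

The cake cutting problem, introduced by Steinhaus [Ste48], asks how to share a divisible resource among players who value its parts differently. An allocation is envy-free if no player prefers the share of another. When the resource is land or time, the shares should also be usable, so the allocation should have few cuts.

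For two players, Cut-and-Choose gives an envy-free allocation with one cut. For three players, the classical solution was found by Selfridge and Conway around 1960 (see [RW98]). One player trisects the cake, another trims a piece, and the trimming is trisected in turn. This makes five cuts, all of which may be needed to describe the outcome.¹

Two cuts are always enough for existence [Str80, Woo80, Su99], and moving knife procedures can locate them [Str80, BB04]. However, Stromquist [Str08] showed that a protocol asking finitely many queries cannot always find a connected envy-free allocation. Brânzei and Nisan [BN22] made this quantitative: with three players and two cuts, reducing the envy to $\epsilon$ takes $\Theta(\log(1/\epsilon))$ queries. Thus the least number of cuts that a discrete three-player protocol can guarantee is three, four, or five. To our knowledge, neither bound has been improved.

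Related questions have seen much progress. For any number of players there are finite [BT95] and bounded [AM16] envy-free protocols. The number of queries was recently reduced to single exponential [YB26], polynomial in expectation [MS26a], and polynomial in the worst case [Azi26]. These protocols do not aim to keep the number of cuts small. Connected allocations can be computed if one accepts a little envy [HR23, MS26b, FHLT26] or discards part of the cake [SHA16]. The exact number of cuts is also known for proportional allocations with shares of equal length [KRS26].

The same question arises for a pie, that is, a circular cake [Gal93, BBS09]. Finite protocols have been ruled out for some pie problems involving separation constraints [ESS22] or strong proportionality [JJSY24]. Stromquist's theorem does not cover envy-free division of a pie, because the protocol may choose where to open the circle.

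¹ For example, this happens when the owner of the trimmed piece takes the middle part of the trimming, and the part touching the neighboring piece does not go to the owner of that piece. The survey table in [SHA16] lists four cuts for this protocol.

### 1.1 Our Contribution

Our main result is that four cuts are necessary and sufficient for three players. The answer is the same for bounded and for unbounded protocols.

| Resource | Players | Cuts sufficient | Cuts necessary |
|---|---|---|---|
| Cake | $n=2$ | 1 (Cut-and-Choose) | 1 |
| Cake, earlier bounds | $n=3$ | 5 (Selfridge–Conway) | 3 [Str08] |
| Cake | $n=3$ | **4** (∗) | **4** (∗) |
| Pie | $n\ge3$ | not studied here | $n+1$ (∗) |

*Table 1: Cuts in the output of a finite, exactly envy-free protocol. Entries with (∗) are proved in this paper. The upper bounds are attained by bounded protocols.*

For the upper bound, the two extra cuts let us move one interval from one share to another. If no such move produces an envy-free allocation, the valuations must be nearly uniform at the relevant scale, and a direct exchange then succeeds. The number of queries is an absolute constant. We obtain it by compactness and do not give a numerical value.

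For the lower bound, the difficulty is that the envy-free allocations with three cuts form continuous families, whose cuts pass through the entire cake. We construct valuations for which every allocation in these families is rigid, in the sense of [Str08, BN22]. The construction leaves enough freedom to hide all of them at once.

## 2 Model

The cake is the interval $[0,1]$. Each of the $n$ players has a non-atomic measure $V_i$ on it. We normalize $V_i([0,1])=n$ and write $F_i(x)=V_i([0,x])$. Except in Section 5, we take $n=3$.

### 2.1 Fairness Notions

A *partition* divides the whole cake into $n$ bundles, each a finite union of intervals. Its *cuts* are the interior points at which the bundle changes. A *favorite* of a player is a bundle of maximum value to her. An allocation assigns one bundle to each player, and is *envy-free* if everyone receives a favorite. In that case everyone receives value at least $1$.

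### 2.2 Query Complexity

We use the Robertson–Webb model [RW98, WS07], which has two queries:

- $\mathit{Cut}_i(\alpha)$ returns a point $x$ with $F_i(x)=\alpha$. Such a point is called a *mark*.
- $\mathit{Eval}_i(x)$ returns $F_i(x)$.

Protocols are deterministic. A protocol is *finite* if it stops on every instance, and *bounded* if its number of queries has a bound independent of the instance. Marks that are not used in the output do not count as cuts.

Our protocol evaluates and cuts only at marks. Our lower bounds hold even if evaluations and output cuts may be placed anywhere.

## 3 Envy-Free Allocations with Four Cuts

**Theorem 3.1.** *There is a bounded protocol that finds an envy-free allocation with at most four cuts for any three players.*

> **Four-Cut Protocol.** Start with the marks $0$ and $1$. In round $k=1,2,\dots$, consider each player $i$ and each $\alpha\in[0,3]$ that is a linear combination of the previously known values of $F_i$, with coefficients $p/q$ for integers $|p|\le k$ and $1\le q\le k$. Ask $\mathit{Cut}_i(\alpha)$, and have all players evaluate the new mark. If the marks support an envy-free allocation with at most four cuts, output it.

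The number of queries in the first $k$ rounds is bounded by a function of $k$. To bound the number of rounds, we prove an existence theorem that does not rely on properties of the real line.

**Definition 1.** An *abstract cake* consists of ordered $\mathbb Q$-vector spaces $G_1,G_2,G_3$, each containing $\mathbb Q$, a linearly ordered set $\mathcal M$, and increasing bijections $F_i:\mathcal M\to\{\alpha\in G_i:0\le\alpha\le3\}$. The value of $[x,y]$ to player $i$ is $F_i(y)-F_i(x)$.

An abstract cake may have gaps and infinitesimals, so there is no intermediate value theorem. We can, however, place one cut so as to satisfy one rational linear equation of one player.

**Theorem 3.2.** *Every abstract cake has an envy-free allocation with at most four cuts.*

*Proof (of Theorem 3.1, given Theorem 3.2).* Suppose that for each $k$ some instance $I_k$ survives $k$ rounds. Identify a mark with its vector of three values, and fix a non-principal ultrafilter on the indices $k$. Consider sequences of marks, one from each $I_k$, that are all produced within some fixed number of rounds. Let $\mathcal M_0$ be the set of their classes modulo the ultrafilter.

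Then $\mathcal M_0$ is a countable set of triples of hyperreals, and it is a chain in the coordinatewise order. Let $G_i^0$ be the rational span of its $i$-th coordinates. By the definition of the protocol, every element of $G_i^0\cap[0,3]$ is the $i$-th coordinate of a point of $\mathcal M_0$. Moreover, $\mathcal M_0$ supports no envy-free allocation with at most four cuts. Such an allocation would give one for infinitely many $I_k$ within a fixed number of rounds.

The coordinates need not be strictly increasing along $\mathcal M_0$. To correct this, let $G_i=G_i^0\times\mathbb Q$, ordered lexicographically. We build a chain $\mathcal M\subset G_1\times G_2\times G_3$ that increases strictly in every coordinate and projects into $\mathcal M_0$.

Start with the two endpoints, and enumerate the pairs $(i,\alpha)$ with $\alpha\in G_i\cap[0,3]$. If $\alpha$ is not yet an $i$-th coordinate, it lies between the $i$-th coordinates of two consecutive points $P<P'$. Choose a point of $\mathcal M_0$ between the projections of $P$ and $P'$ whose $i$-th coordinate is the projection of $\alpha$. Lift it so that its $i$-th coordinate is $\alpha$ and its other coordinates lie strictly between those of $P$ and $P'$. This is possible because $\mathbb Q$ is dense and has no endpoints.

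The resulting chain $\mathcal M$ is an abstract cake. Projection is linear and preserves weak inequalities. So the allocation given by Theorem 3.2 projects to an envy-free allocation on $\mathcal M_0$, a contradiction. ∎

For the rest of this section, **fix an abstract cake that has no envy-free allocation with at most four cuts.** For $r>0$, write $u=O(r)$ if $|u|\le Nr$ for some positive integer $N$. Write $u=o(r)$ if $N|u|\le r$ for every positive integer $N$.

### 3.1 Balanced Partitions

When one player trisects the cake into intervals, the other two must have the same unique favorite. This favorite is the left interval for at most one trisecting player, since otherwise each of two players would have her first mark strictly to the left of the other's. The same holds for the right interval.

Hence for some player, say player 3, the other two strictly prefer the middle interval. We identify the cake with $[0,3]\subset G_3$, and call $V_3(I)$ the *length* $|I|$.

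A partition $(A,B,C)$ is *balanced* if it has at most four cuts and $|A|=|C|\ge|B|$. For $j=1,2$, let
$$\varphi_j=V_j(B)-\max\{V_j(A),V_j(C)\}.$$
Suppose that in a balanced partition one $\varphi_j$ is nonnegative and the other is nonpositive. Then one player can take $B$, the other her favorite among $A$ and $C$, and player 3 the rest. So every balanced partition is either *positive*, with $\varphi_1,\varphi_2>0$, or *negative*, with $\varphi_1,\varphi_2<0$.

**Lemma 1.** *Let $(A,B,C)$ be positive and $(A',B,C')$ negative, with an interval of $A'$ adjacent to an interval of $C'$. Then $V_1(A')-V_1(A)$ and $V_2(A')-V_2(A)$ have strictly opposite signs.*

*Proof.* Otherwise we may assume, by symmetry between $A$ and $C$, that both differences are nonnegative. Then $V_j(C')<V_j(B)$, and so $V_j(A')>V_j(B)>1$ for $j=1,2$.

Hand $A'$ over to $C'$ one interval at a time, each time by moving a single cut. Begin with an interval adjacent to $C'$. Once that interval is gone, at most three cuts remain, so four cuts suffice throughout.

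Stop when one of players 1 and 2 first values the rest of $A'$ equally with $B$. She takes $B$, the other takes the rest of $A'$, and player 3 takes the enlarged $C'$. This allocation is envy-free, a contradiction. ∎

We next follow the motion of the knives in the Barbanel–Brams procedure [BB04], but with one interval moved in advance. Let $T$ be an interval of length $\ell\le1$, let $D\in\{B,C\}$, and let $\tau\ge0$. Cut the cake at
$$x=1+\tau+\ell,\qquad y=\begin{cases}2-\tau&\text{if }D=B,\\ 2-\tau+\ell&\text{if }D=C.\end{cases}$$
Call the three intervals $A,B,C$ from left to right, and move $T$ from $A$ to $D$. If $T\subseteq[0,x]$ and $x\le y$, this gives a balanced partition $S(\tau;T,D)$ with $|A|=|C|=1+\tau$. For empty $T$ we write $S(\tau)$.

A *sweep* consists of these partitions as $\tau$ increases from a given starting value until $x=y$. Along a sweep, $A$ and $C$ grow while $B$ shrinks. A sweep is *proper* if it starts positive and ends negative.

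**Lemma 2.** *In a proper sweep, one of players 1 and 2 can be called the $A$-player and the other the $C$-player, so that the following hold.*

1. *The $A$-player has $V_j(C)\le1$ at some negative partition, and the $C$-player at none. The same holds with $A$ and $C$ exchanged.*
2. *The sign of every partition in the sweep is the strict sign of $V_j(B)-V_j(A)$ for the $A$-player, and of $V_j(B)-V_j(C)$ for the $C$-player.*

*Proof.* Suppose both players have $V_j(C)\le1$ at some negative partition. By monotonicity, we may use the same partition for both. Reach it from the start of the sweep by first moving $y$ and then moving $x$. Throughout this motion, $C$ is a favorite of player 3 and is worth at most $1$ to the others.

Players 1 and 2 strictly prefer $B$ to $A$ at the start, and $A$ to $B$ at the end. Stop when one of them is first indifferent. Giving $A$ to her, $B$ to the other, and $C$ to player 3 is envy-free, a contradiction. The same argument applies with $A$ and $C$ exchanged.

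On the other hand, each player $j$ has $\min\{V_j(A),V_j(C)\}\le1$ at some negative partition. If this fails at the end of the sweep, take the least $\tau$ at which both values are at least $1$. That partition is negative, so it is not the first one, and hence one of the two values equals $1$. This proves the first statement.

For the second, let $j$ be the $A$-player. If $V_j(C)\le1$ and $V_j(B)\ge V_j(A)$, then $B$ is a favorite of $j$. So $V_j(B)<V_j(A)$ at every negative partition with $V_j(C)\le1$, and by monotonicity at every negative partition. At positive partitions $V_j(B)>V_j(A)$ by definition. The $C$-player is symmetric. ∎

As in the simulation of moving knives in [BN22], we can search a sweep using the measure of a single player.

**Lemma 3.** *Suppose $\varphi_j=O(r)$ at some partition of a proper sweep. For every positive integer $N$, the sweep contains a positive and a negative partition between which each of $\varphi_j$, $V_j(B)-V_j(A)$ and $V_j(B)-V_j(C)$ changes by at most $3r/N$.*

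*Proof.* Move from the given partition toward the end of the sweep that has the opposite sign. In each step, stop as soon as one of the two cuts has passed value $r/N$ for player $j$, or the end is reached. A full step changes $\varphi_j$ by at least $r/N$, so the sign changes after finitely many steps. Any step changes each of the three quantities by at most $3r/N$. ∎

### 3.2 Exchanging Intervals

Call $T'=[1+\tau,1+\tau+\ell]$ *admissible* if the sweeps $S(\cdot\,;T',B)$ and $S(\cdot\,;T',C)$, started at $\tau$, are both defined and proper. The next lemma is the main tool.

**Lemma 4.** *Let $T'=[1+\tau,1+\tau+\ell]$ be admissible, and let $T$ be an interval of length $\ell$ that starts no later than $T'$. Fix $j\in\{1,2\}$. Suppose that for each $D\in\{B,C\}$ there is $\sigma\ge\tau$ with $\varphi_j=O(r)$ at $S(\sigma;T,D)$ or at $S(\sigma;T',D)$. Then $V_j(T')-V_j(T)=o(r)$.*

*Proof.* Let $\Delta_i=V_i(T')-V_i(T)$ for $i=1,2$. We choose $D$ so that the sweeps for $T$ and $T'$, both started at $\tau$, have the same sign at every parameter. In particular, both are then proper.

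*Case 1: one $\Delta_i$ is nonnegative and the other is nonpositive.* Take $D=B$. Replacing $T$ by $T'$ changes $V_i(B)$ by $\Delta_i$ and $V_i(A)$ by $-\Delta_i$. So $\varphi_i$ moves in the direction of $\Delta_i$, by at least $|\Delta_i|$. Since $\varphi_1$ and $\varphi_2$ move in weakly opposite directions, the sign of the partition cannot change. Let $h=\varphi_j$.

*Case 2: $\Delta_1$ and $\Delta_2$ have the same strict sign.* Take $D=C$. The signs agree by Lemma 1. In one of the two sweeps, both players value $A$ more than in the other. The $C$-player of that sweep values $A$ at most $1$ at some negative parameter, so she does so in the other sweep too. By Lemma 2, the two sweeps have the same $C$-player. Let $h=V_j(B)-V_j(C)$ if $j$ is the $C$-player, and $h=V_j(B)-V_j(A)$ otherwise.

In both cases, $h$ has the sign of the partition in both sweeps. Replacing $T$ by $T'$ moves $h$ in a fixed direction by at least $|\Delta_j|$.

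If $\Delta_j\ne o(r)$, Lemma 3 gives two parameters in one of the sweeps at which $h$ has opposite signs and absolute value below $|\Delta_j|$. Passing to the other sweep changes one of these two signs, a contradiction. ∎

The sweep $S(\tau)$ started at $0$ is proper. Name the players so that 1 is its $A$-player and 2 is its $C$-player. For any partition, put
$$\psi_1=V_1(B)-V_1(A),\qquad \psi_2=V_2(B)-V_2(C),$$
and write $\psi_j(\tau)$ for the value at $S(\tau)$.

Lemma 4 forces intervals of equal length near the same cut to have nearly equal values. The values near the two cuts cannot agree as closely, since we could then solve $\psi_j=0$ by linear interpolation. Appendix A makes this precise and proves the following.

**Lemma 5.** *There are a positive partition $S(\tau)$, with cuts $x<y$, and a length $\ell>0$ such that*
$$P=[x-\ell,x]\subseteq A,\qquad Q=[y-\ell,y]\subseteq B,\qquad P'=[y,y+\ell]\subseteq C,$$
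*and for each $j=1,2$ the differences $V_j(P)-V_j(Q)$ and $V_j(P)-V_j(P')$ have the same sign and absolute value greater than $\psi_j(\tau)$.*

*Proof (of Theorem 3.2).* Apply Lemma 5, and note that $0<\varphi_j\le\psi_j$ at $S(\tau)$.

Suppose the differences have opposite signs for the two players. Exchange $P$ and $Q$ between $A$ and $B$. The new partition is balanced. One $\varphi_j$ increases and the other becomes negative, which is impossible.

Suppose instead that they have the same sign. Exchange $P$ and $P'$ between $A$ and $C$. The new partition is balanced, and its intervals have the pattern $A,C,B,A,C$. If the differences are negative, player 1 now strictly prefers $A$ to $B$. If they are positive, player 2 now strictly prefers $C$ to $B$. So the new partition is negative. But $V_1(A)$ and $V_2(A)$ have moved in the same direction, contradicting Lemma 1. ∎

## 4 Envy-Free Allocations with Three Cuts

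**Theorem 4.1.** *No finite protocol always finds an envy-free allocation with at most three cuts for three players. This holds even if the value densities are arbitrarily close to uniform.*

Fix $0<\eta\le1/100$, and let $\mathbf 1=(1,1,1)$. We describe an instance by a Lipschitz curve $\Gamma:[0,3]\to\mathbb R^3$ from $0$ to $3\cdot\mathbf 1$, whose coordinates have slopes in $[1-\eta,1+\eta]$. The point with *label* $t$ lies at position $\Gamma_1(t)/3$, and the value of $F_i$ there is $\Gamma_i(t)$. The protocol does not see the labels.

Player 1 is uniform, so each query specifies one coordinate of a point of the curve. We answer by revealing the whole point. We may assume that the protocol queries its output cuts before it stops.

### 4.1 Rigid Partitions

Let $E_j$ be the $3\times3$ diagonal matrix with $-2$ in position $j$ and $1$ in the other diagonal positions. Then $E_1+E_2+E_3=0$.

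**Definition 2.** A partition is *rigid* if the value vectors of its bundles are $\mathbf 1+E_1d$, $\mathbf 1+E_2d$ and $\mathbf 1+E_3d$, in some order, for some $d\in\mathbb R^3_{\ge0}$.

Thus player $i$ has as favorites both bundles other than the $i$-th. This is the structure of Stromquist's rigid measure systems [Str08], with a separate parameter for each player as in [BN22]. The next lemma is a version of their uniqueness argument.

**Lemma 6.** *Change a rigid partition by reassigning a set of labels of measure $m>0$. If the label measure of some bundle changes by at least $m/2$, the new partition admits no envy-free assignment.*

*Proof.* The three changes in measure sum to zero, so their range is at least $3m/4$. In sorted order, they therefore have a gap of at least $3m/8$. Each change in value is within $\eta m$ of the corresponding change in measure. So for every player, each bundle above the gap gains strictly relative to each bundle below it.

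If one bundle is above the gap, it is now the only favorite of at least two players. If two bundles are above the gap, every player had a favorite among them, and nobody accepts the third. ∎

### 4.2 The Hard Instances

Define
$$\mathbf a=(-\tfrac12,1,1),\quad \mathbf c=(1,1,-\tfrac12),\quad \mathbf u=(-2,1,-\tfrac12),\quad \mathbf v=(-\tfrac12,1,-2).$$
Then $E_1\mathbf a=E_3\mathbf c=\mathb 1$, $E_1\mathbf c=\mathbf u$ and $E_3\mathbf a=\mathbf v$.

For a small $\delta>0$, put $\theta=4\delta$ and $k=\delta-\theta\delta$. For $s\in[0,1]$, let $h(s)=\theta\cdot\operatorname{dist}(s,\{0,\frac12,1\})$, so that $0\le h(s)\le\delta$. Define the planes
$$\Pi=k\mathbf 1+\operatorname{span}(\mathbf a,\mathbf c),\qquad H_1=\mathbf 1+E_1\Pi,\qquad H_2=2\cdot\mathbf 1-E_3\Pi.$$
The plane $H_1$ has directions $\mathbf 1,\mathbf u$, and $H_2$ has directions $\mathbf 1,\mathbf v$. They meet in a line parallel to $\mathbf 1$.

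An instance is built from Lipschitz functions $f,g:[0,\delta]\to\mathbb R$ and $M:[0,1]\to\mathbb R^3$. For $r\in[0,\delta]$, set
$$\alpha(r)=k\mathbf 1+f(r)\mathbf a+g(\theta r)\mathbf c,\qquad \gamma(r)=k\mathbf 1+f(\theta r)\mathbf a+g(r)\mathbf c.$$
We require the following.

- **(C1)** $f(\delta)=g(\delta)=-k$ and $f(\theta\delta)=g(\theta\delta)=0$.
- **(C2)** $M(s)\in H_1$ for $s\le\frac12$, and $M(s)\in H_2$ for $s\ge\frac12$.
- **(C3)** For $r\in[0,\delta]$,
$$\begin{aligned}M(r)&=\mathbf 1+E_1\alpha(\theta r)+(g(\theta^2r)-g(r))\mathbf 1,\\ M(1-r)&=2\cdot\mathbf 1-E_3\gamma(\theta r)-(f(\theta^2r)-f(r))\mathbf 1.\end{aligned}$$

Let $d(s)=\alpha(h(s))$ for $s\le\frac12$, and $d(s)=\gamma(h(s))$ for $s\ge\frac12$. Define
$$\Gamma(s)=M(s)-\mathbf 1-Ed(s),\qquad \Gamma(1+s)=M(s),\qquad \Gamma(2+s)=M(s)+\mathbf 1+E'd(s),\tag{1}$$
where $(E,E')$ is $(E_1,E_2)$ on $[0,\frac14]$, $(E_1,E_3)$ on $[\frac14,\frac34]$, and $(E_2,E_3)$ on $[\frac34,1]$.

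By (C1), $\alpha(\delta)=(3k/2,0,0)$ and $\gamma(\delta)=(0,0,3k/2)$, so the formulas agree at $s=\frac14$ and $s=\frac34$. Substituting (C3) into (1) gives, for $r\in[0,\delta]$,
$$\begin{aligned}\Gamma(1-r)&=\mathbf 1+E_1\alpha(r),&\Gamma(r)&=(g(\theta^2r)-g(r))\mathbf 1,\\ \Gamma(2+r)&=2\cdot\mathbf 1-E_3\gamma(r),&\Gamma(3-r)&=(3-f(\theta^2r)+f(r))\mathbf 1.\end{aligned}\tag{2}$$
Taking $r=0$ shows that the three arcs in (1) join into a curve from $0$ to $3\cdot\mathbf 1$.

Call $\Gamma$ *valid* if it has this form and its slopes lie in $[1-\eta,1+\eta]$. The class of valid curves is unchanged if we reflect the cake and exchange players 1 and 3, which also exchanges $f$ and $g$.

To obtain a valid curve, take $f(r)=g(r)=\theta\delta-r$. Choose $M(\frac12)\in H_1\cap H_2$ within $O(\delta)$ of $\frac32\mathbf 1$, and let $M$ be linear on $[\delta,\frac12]$ and on $[\frac12,1-\delta]$. All slopes are then $1+O(\delta)$. Fix $\delta\le1/100$ small enough that they are within $\eta/2$ of $1$.

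**Lemma 7.** *On a valid curve, every envy-free allocation with at most three cuts is rigid.*

*Proof.* We first check signs. For $c\in[2-\delta,2+\delta]$,
$$E_3^{-1}(2\cdot\mathbf 1-\Gamma(c))=\gamma(\delta)+E_3^{-1}(\Gamma(2+\delta)-\Gamma(c))\ge0.\tag{3}$$
Indeed, the first two coordinates are nonnegative by monotonicity, and the third is at least $3k/2-(1+\eta)\delta>0$. Hence $\gamma\ge0$. By symmetry $\alpha\ge0$, and so $d\ge0$.

Let $a<b<c$ be the labels of the cuts. The four intervals have owners in the pattern $ABCA$, $ABAC$ or $ABCB$. We regard a connected allocation as $ABCA$ with $a=0$. The last pattern is the reflection of the second, so we treat the first two.

*Pattern $ABCA$.* Regard the labels as a circle of length $3$. By (1), the cuts $a,a+1,a+2$ give a rigid partition. Passing to $a,b,c$ reassigns measure at most $|b-a-1|+|c-a-2|$. These two terms are the absolute changes in measure of two bundles. By Lemma 6, both are zero.

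*Pattern $ABAC$ with $a>1$.* Compare with the rigid partition that has cuts $1$ and $2$. Bundle $A$ only gains labels, and any label that moves between $B$ and $C$ lies between $c$ and $2$. So Lemma 6 excludes this case.

*Pattern $ABAC$ with $a\le1$.* It suffices to find one rigid partition with this pattern and first cut $a$. Lemma 6 then forces the other two cuts to agree with it, as above.

If $a\ge\frac12$, use the cuts $a$, $1+a$ and $2+h(a)$. By (1) and (2), bundle $B$ has value $\mathbf 1+Ed(a)$ with $E\in\{E_1,E_2\}$, and bundle $C$ has value $\mathbf 1+E_3d(a)$.

If $a\le\frac12$, write $h=h(a)$. Try the cuts $b'=1+a+\beta$ and $c'=2+\zeta$, where $0\le\beta\le2h$ and $|\zeta|\le h$. Put
$$d'=E_1^{-1}(\Gamma(b')-\Gamma(a)-\mathbf 1),\qquad d''=E_3^{-1}(2\cdot\mathbf 1-\Gamma(c')).$$
Since $b'\le\frac32$, we have $\Gamma(b')\in H_1$. Also $\Gamma(a)\in\operatorname{span}(\mathbf 1,\mathbf u)$ and $\Gamma(c')\in H_2$. Hence $d',d''\in\Pi$. Using (1), (2) and $\alpha(0)=\gamma(0)$, we get
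$$d'-d''=E_1^{-1}\big(\Gamma(b')-\Gamma(1+a)+\Gamma(1-h)-\Gamma(1)\big)+E_3^{-1}\big(\Gamma(c')-\Gamma(2)\big).$$
This equals $(\beta-h)\mathbf a+\zeta\mathbf c+e$, where $e\in\operatorname{span}(\mathbf a,\mathbf c)$ and $\|e\|_\infty\le4\eta h$. The coefficients of $e$ in the basis $\mathbf a,\mathbf c$ are at most $2\|e\|_\infty\le h$ in absolute value.

So the $\mathbf a$-coefficient of $d'-d''$ has weakly opposite signs at $\beta=0$ and $\beta=2h$. The $\mathbf c$-coefficient has weakly opposite signs at $\zeta=\pm h$. The Poincaré–Miranda theorem gives a point with $d'=d''$. By (3), the corresponding partition is rigid. ∎

### 4.3 Answering Queries

Conditions (C1)–(C3) are affine in $(f,g,M)$. The Lipschitz solutions of their homogeneous versions form a Banach space. Each such solution changes $\Gamma$ by a Lipschitz function $U$, which we call a *perturbation*.

A label in $[0,\delta)\cup(3-\delta,3]$ is *straight*. By (2), its point lies on the line $\mathbb R\mathbf 1$. By (C1), the labels $x^\circ=1-\delta$ and $z^\circ=2+\delta$ have the same points on every valid curve, namely $(1-3k,1,1)$ and $(2,2,2+3k)$.

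The *class* of a label with fractional part $s$ is the set $\{\theta^mh(s):m\in\mathbb Z\}$. Each class is shared by only countably many labels. We call the class $\{0\}$ and the class containing $\delta$ *special*.

A finite set $\Lambda$ of labels is *scattered* if it consists of $x^\circ$, $z^\circ$, and non-straight labels in distinct non-special classes. A non-straight label is *fresh* for $\Lambda$ if its class is not special and is not the class of a label in $\Lambda$.

**Lemma 8.** *Let $\Lambda$ be scattered, let $t\notin\Lambda$ be non-straight, and let $i$ be a player.*

1. *Some perturbation vanishes on $\Lambda$ and has $U_i(t)\ne0$.*
2. *If $t$ is fresh, some perturbation vanishes on $\Lambda$ and has $U_i(t)=0$ and $U_j(t)\ne0$ for both $j\ne i$.*

The proof is in Appendix B. We now answer the queries one at a time while keeping the instance rigid, as the adversaries of [Str08, BN22] do.

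*Proof (of Theorem 4.1).* In a rigid partition, each player values two of the bundles equally. Every cut borders at least one of those two bundles. Hence the points $P,Q,R\in\mathbb R^3$ at the three cuts satisfy a *tie system*
$$p_iP_i+q_iQ_i+r_iR_i=b_i\qquad(i=1,2,3),$$
where $p_i,q_i,r_i\in\{\pm1,\pm2\}$ and $b_i\in\{0,\pm3\}$. There are finitely many such systems.

The adversary keeps a valid curve and a scattered set $\Lambda$, initially $\{x^\circ,z^\circ\}$. Every revealed point is either straight or has its label in $\Lambda$. The adversary also maintains the following invariant.

> No tie system is solved by a point of $\Gamma(\Lambda\setminus\{x^\circ,z^\circ\})$, a second point of $\Gamma(\Lambda)$, and a further point of $\Gamma(\Lambda)\cup\mathbb R\mathbf 1$, in any order.

Suppose the protocol asks for the point whose $i$-th coordinate is $w$. If that point is straight or has its label in $\Lambda$, reveal it.

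Otherwise, consider the countably many non-straight labels $t\notin\Lambda$ that are not fresh. For each of them, Lemma 8(1) shows that $\Gamma_i(t)+U_i(t)=w$ defines a proper closed affine subspace of the perturbations vanishing on $\Lambda$. By the Baire category theorem, there are arbitrarily small perturbations that avoid all these subspaces. Apply one. The requested point now has a straight or fresh label $t$. If it is straight, reveal it.

If it is fresh, replace $\Gamma$ by $\Gamma+\epsilon U$, with $U$ from Lemma 8(2). Fix a tie system and two points of $\Gamma(\Lambda)$. Together with the new point, they solve the system for at most one $\epsilon$.

The same holds if one of the two points is an unspecified multiple of $\mathbf 1$. In that case equation $i$ determines the multiple independently of $\epsilon$, and another equation determines $\epsilon$. Choose a small $\epsilon$ that avoids these finitely many values, reveal the point, and add $t$ to $\Lambda$. The invariant still holds.

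We take all perturbations small enough that the revealed straight points remain straight. We also make their Lipschitz norms summable, with sum below $\eta/2$. If the protocol never stops, the limit curve is an instance consistent with every answer, so the protocol is not finite.

Suppose the protocol stops with an envy-free allocation for the current curve. At most one of its three cuts is straight, counting the cut $0$ of a connected allocation. Otherwise some bundle would consist of straight labels and be worth less than $1$ to everyone. By Lemma 7 and the invariant, the cuts must therefore be $x^\circ$, $z^\circ$, and a straight label $a$.

By symmetry, assume $a<\delta$. The interval with labels $[0,x^\circ]$ has value $(1-3k,1,1)$. If $a>0$, some bundle is a proper subinterval of it, and is worth less than $1$ to everyone. If $a=0$, the middle interval has value $(1+3k,1,1+3k)$ and is the only favorite of players 1 and 3. Both cases are contradictions. ∎

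## 5 Envy-Free Division of a Pie

A pie is a circle. Queries measure value clockwise from a fixed base point, and a connected allocation gives each player one arc.

**Theorem 5.1.** *For every $n\ge3$, no finite protocol always finds a connected envy-free allocation of a pie among $n$ players.*

*Proof.* Let $\mathbf 1\in\mathbb R^n$ be the all-ones vector. Let $E_j$ be diagonal, with $1-n$ in position $j$ and $1$ in the other diagonal positions. Take Lipschitz functions $w,d:[0,1]\to\mathbb R^n$ with $w(0)=w(1)$, $d(0)=d(1)=0$, and all coordinates of $d$ positive on $(0,1)$. Define
$$\Gamma(s+j)=(s+j)\mathbf 1+w(s)+(E_1+\dots+E_j)d(s)\qquad(0\le s\le1,\ 0\le j<n),$$
and extend by $\Gamma(t+n)=\Gamma(t)+n\mathbf 1$. Start with $w=0$ and $d(s)=\delta\min(s,1-s)\mathbf 1$ for a small $\delta$. We keep all slopes within $\eta=1/(5n^2)$ of $1$.

Labels lie in $\mathbb R/n\mathbb Z$, the base point has label $\frac12$, and positions are given by player 1's measure. The cuts $s,s+1,\dots,s+n-1$ give arcs of values $\mathbf 1+E_jd(s)$. So each arc is a favorite of at least $n-1$ players, and each player has at least $n-1$ favorites.

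We claim that every connected envy-free allocation has this form. Let its cuts be $t_0<\dots<t_{n-1}$, and suppose $m=\max_j|t_j-t_0-j|>0$. Compare it with the cuts $t_0+j$. The changes in arc length sum to zero, and one has absolute value at least $m/n$. In sorted order, they therefore have a gap of at least $m/n^2$. Each change in value is within $2\eta m$ of the change in length.

Let $K$ be the set of arcs above the gap. More than $|K|$ players had a favorite in $K$, and each of them now has all her favorites in $K$. This contradicts envy-freeness and proves the claim.

The adversary keeps the revealed labels non-integer and pairwise incongruent modulo $1$. Suppose a query to player $i$ would reveal a new label $t$ that violates this condition.

- If $t$ is an integer, add to $w$ a small periodic bump in direction $\mathbf 1$, supported near the integers.
- Otherwise $t$ is congruent to a revealed label $t'$. Add to $d$ a small bump of height $\epsilon\mathbf 1$ near their common fractional part. Adjust $w$ near the same place so that $\Gamma(t')$ is unchanged. Then $\Gamma_i(t)$ changes by $\pm\epsilon q$ or $\pm\epsilon(q-n)$, for some $0<q<n$.

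In both cases the revealed points are unchanged, while $\Gamma_i(t)$ changes. The answer thus moves to a nearby label that satisfies the condition.

The protocol never obtains two congruent cuts, so it cannot stop with a correct output. With summable perturbations, an infinite run is consistent with the limit instance. ∎

## 6 Discussion

Selfridge–Conway is therefore one cut away from optimal. Our protocol achieves the optimum by exhaustive search, and it would be interesting to find a four-cut protocol short enough to carry out by hand.

For $n\ge4$ players, the least number of cuts that a finite protocol can guarantee remains open. It is also open whether bounded protocols ever need more cuts than unbounded ones.

## Appendix A: Envy-Free Allocations with Four Cuts

This appendix proves Lemma 5, under the standing assumption of Section 3. Call $\tau$ positive or negative according to the sign of $S(\tau)$. Reflecting the cake and exchanging players 1 and 2 preserves the setting. So each statement below, as well as Lemma 4, has a mirror image.

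By Lemma 2, $V_1(A)>1$ and $V_2(C)>1$ at every negative $\tau$. Hence the least $\tau_0\ge0$ with $V_1(A)\ge1$ and $V_2(C)\ge1$ is positive. Put $m_j=\psi_j(\tau_0)$, so that $0<m_j\le1$. At every positive $\tau\ge\tau_0$,
$$V_1(C)<1\le V_1(A),\qquad V_2(A)<1\le V_2(C),\qquad 0<\varphi_j=\psi_j\le m_j.\tag{4}$$

For $\tau_0\le\tau\le\tau'$, call $[1+\tau,1+\tau']$ a *left interval* and $[2-\tau',2-\tau]$ a *right interval*. Each of them *starts* at $\tau$ and *ends* at $\tau'$. It is *passed* if $\tau'$ is positive, in which case its value to player $j$ is at most $m_j$. The *first* left or right interval of a given length is the one that starts at $\tau_0$.

A left interval $T'$ starting at $\tau$ is admissible if the following hold:

- $T'$ lies in the middle bundle of $S(\tau)$;
- $V_1(T')\le1$;
- both $S(\tau)$ and $S(\tau;T',C)$ are positive.

Indeed, $S(\tau;T',B)=S(\tau)$, and the two sweeps end with $B=T'$ and with $B$ empty.

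### A.1 Linearity up to the Change of Sign

**Claim A.** *Passed left intervals are admissible. Two passed left intervals of equal length have values to player $j$ that differ by $o(m_j)$.*

*Proof.* Let $T'$ be passed, starting at $\tau$ and ending at $\tau'$. In $S(\tau;T',C)$, the bundle $B$ contains the middle bundle of $S(\tau')$. By (4), player 1 values each of the other two bundles at most as much as the left bundle of $S(\tau')$. So $\varphi_1>0$, and $T'$ is admissible.

Let $T$ be an earlier passed interval of the same length $\ell$. After removing their overlap, we may assume that $T$ and $T'$ do not overlap, so that $\ell\le\tau-\tau_0$. Then $S(\tau;T',C)$ differs from $S(\tau)$ by moving two passed intervals. Thus $\varphi_j=O(m_j)$ at both partitions, and Lemma 4 applies. ∎

By Lemma 3, there is a positive $\tau_1>\tau_0$ with $\psi_j(\tau_1)\le m_j/2$ for both $j$. Put $\lambda=\tau_1-\tau_0$.

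For $u=O(r)$, define the real number $\langle u:r\rangle=\sup\{q\in\mathbb Q:qr\le u\}$. Write
$$t(\tau)=\langle\tau-\tau_0:\lambda\rangle,\qquad\|\ell\|=\langle\ell:\lambda\rangle,\qquad v_j(I)=\langle V_j(I):m_j\rangle,$$
and let $\|I\|$ denote this normalized length for an interval $I$. Let $a_j,c_j\in[0,1]$ be the values of $v_j$ on the first left and first right intervals of length $\lambda$.

By Claim A, each further step of length $\lambda$ through positive parameters lowers $\psi_1$ by at least $m_1/2-o(m_1)$. So every positive $\tau\ge\tau_0$ has $\tau-\tau_0=O(\lambda)$. Subdividing into intervals of length $\lambda/N$ and using Claim A gives
$$v_j(I)=a_j\|I\|\ \text{ for left intervals},\qquad v_j(I)=c_j\|I\|\ \text{ for right intervals},\tag{5}$$
whenever $I$ is passed.

Let $\omega\ge1$ be the supremum of $t(\tau)$ over positive $\tau\ge\tau_0$. By Lemma 3, for every $N$ there are positive parameters with $\psi_j\le m_j/N$. Therefore
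$$2a_1+c_1=a_2+2c_2=1/\omega,\qquad \langle\psi_j(\tau):m_j\rangle=1-t(\tau)/\omega\tag{6}$$
for positive $\tau\ge\tau_0$. Every $\tau\ge\tau_0$ with $t(\tau)<\omega$ is positive.

### A.2 Linearity beyond the Change of Sign

**Claim B.** *A left interval $T'$ starting at $\tau$, with $u=\omega-t(\tau)\in(0,\omega/2]$, is admissible if*
$$v_1(T')<a_1u+(a_1+c_1)u/2.\tag{7}$$
*Moreover, for some $\epsilon>0$, formula (5) holds for all left and right intervals that end at a parameter $\tau'$ with $t(\tau')\le\omega+\epsilon$.*

*Proof.* By (6) and (7), $V_1(T')<\psi_1(\tau)\le1$. So $T'$ lies in the middle bundle of $S(\tau)$.

At $S(\tau)$, (4) and (5) show that $V_1(A)-V_1(C)$ is at least the value of a passed interval with $v_1=a_1t(\tau)\ge a_1u$. Hence at $S(\tau;T',C)$, the differences $V_1(B)-V_1(A)$ and $V_1(B)-V_1(C)$ are at least
$$(2a_1+c_1)u-v_1(T')\qquad\text{and}\qquad(3a_1+c_1)u-2v_1(T'),$$
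in units of $m_1$ and up to $o(m_1)$. Both numbers are positive by (7), so $T'$ is admissible.

For the second statement, fix $\tau$ with $u\in[\omega/5,\omega/4]$. Choose a rational $\rho>0$ smaller than both $u$ and $(a_1+c_1)u/2$. Choose a positive $\sigma\ge\tau$ with $t(\sigma)>\omega-\rho/2$. Let $z$ be the first point at which $[1+\sigma,z]$ has length $\rho\lambda$, or value $\rho m_j$ to one of the players $j=1,2$.

For $z'\in[1+\sigma,z]$, the interval $T'=[1+\tau,z']$ satisfies (7). It also has $\|T'\|\le2u<t(\tau)$. So the first left interval $T$ of that length is passed, and so is the right interval moved in $S(\tau;T',C)$. Thus $\varphi_j=O(m_j)$ at $S(\tau)$ and at $S(\tau;T',C)$, and Lemma 4 gives $v_j(T')=v_j(T)$.

So (5) holds for left intervals up to $z$. Since $a_j\le1$, the definition of $z$ implies $\|[1+\sigma,z]\|\ge\rho$. Any $\epsilon<\rho/2$ therefore works on the left. The mirror argument handles the right. ∎

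### A.3 The Scale of the Remaining Errors

Fix a rational $\delta>0$ with $1000\delta\le\min\{\epsilon,\omega\}$. Fix $\tau^*$ with $0<\omega-t(\tau^*)\le\delta$. The *window* consists of the left and right intervals that end at a parameter $\tau'$ with $t(\tau')\le\omega+10\delta$.

Let $D_j(\ell)$ be player $j$'s value for the first left interval of length $\ell$, minus her value for the first right interval of that length.

**Claim C.** *There are a finite set $\mathcal L$ of lengths, each with $\|\ell\|\le\delta$, and elements $R_1,R_2>0$ such that for $j=1,2$:*

1. *For $\ell\in\mathcal L$, any two left intervals of length $\ell$ in the window have values to player $j$ that differ by $o(R_j)$. The same holds for right intervals.*
2. *$D_j(\ell)\ne o(R_j)$ for some $\ell\in\mathcal L$.*
3. *$\varphi_j=O(R_j)$ at some $S(\tau)$.*

*Proof.* Include $\delta\lambda$ in $\mathcal L$. If $a_j\ne c_j$, then $R_j=m_j$ works by (5), whichever other lengths we add.

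Suppose now that $a_j=c_j$, so both equal $1/(3\omega)$. A *comparison of length $\ell$* is the difference between player $j$'s values for two intervals of length $\ell$ in the window, on either side. We construct partitions at which $\psi_j$ is a combination of comparisons.

*A connected partition.* Let $W$ be the first left interval with $V_j(W)=\psi_j(\tau^*)$, and put $\ell_j=|W|/3$ and $\tau_j=\tau^*+\ell_j$. By (5) and (6), $\|\ell_j\|=\omega-t(\tau^*)$, so $t(\tau_j)=\omega$.

Moving from $\tau^*$ to $\tau_j$ lowers $\psi_j$ by the values of two intervals of length $\ell_j$, one of them counted twice. Pairing these three terms with the thirds of $W$ writes $\psi_j(\tau_j)$ as a sum of three comparisons of length $\ell_j$.

*Partitions with a long moved interval.* Let $T_0$ be the first left interval of length $100\delta\lambda$. At $S(\tau^*;T_0,B)$, the value of $\psi_j$ is $\psi_j(\tau^*)+o(m_j)$. Let $W'$ be the first left interval with exactly this value. Put
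$$\ell_j'=|W'|/3,\qquad\tau_j'=\tau^*+\ell_j',\qquad p=100\delta\lambda-\ell_j',$$
and let $T$ be the first left interval of length $p$. Again $t(\tau_j')=\omega$, and $99\delta\le\|p\|\le100\delta$.

The partitions $S(\tau^*;T_0,B)$ and $S(\tau_j';T,B)$ have the same cut $x$. This matters because that cut lies outside the window. The two partitions differ only in that $B$ gives the last part of $T_0$ to $A$, and a right interval to $C$, each of length $\ell_j'$. Hence $\psi_j$ at $S(\tau_j';T,B)$ is a sum of three comparisons of length $\ell_j'$.

The partition $S(\tau_j';T,C)$ is obtained by exchanging $T$ with a right interval of length $p$ in the window. So there $\psi_j$ involves, in addition, $100$ comparisons of length $p/100$.

Carry out the mirror image of this second construction too. None of these partitions has crossing cuts. Indeed, the intervals that the two cuts pass beyond $S(\tau^*)$ have total value less than $m_1\le1$ to player 1, who values the middle bundle of $S(\tau^*)$ above $1$.

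*Choice of $R_j$.* Add $\ell_j$, $\ell_j'$, $p/100$ and their mirror counterparts to $\mathcal L$, for every player with $a_j=c_j$. Now fix such a player. Let $R_j$ be the largest absolute value among the following finitely many comparisons:

- all comparisons used above;
- for each $\ell\in\mathcal L$, all comparisons among six intervals of length $\ell$, namely the first left interval, the first right interval, and the four intervals adjacent to the cuts of $S(\tau_j)$.

We have $R_j>0$, because $\psi_j(\tau_j)\ne0$ by Lemma 2.

Then $\psi_j=O(R_j)$ at $S(\tau_j)$ and at $S(\tau_j';T,D)$ for both choices of $D$. The same bound holds at $S(\tau_j;T_\ell,D)$, where $T_\ell$ is the first left interval of length $\ell\in\mathcal L$. It also holds at the mirror counterparts of these partitions.

In all these partitions $\varphi_j=\psi_j$. To see this for $j=1$, note that $V_1(A)-V_1(C)$ differs from its value at $S(\tau^*)$ by $o(m_1)$, by (5). By (4), that value is at least the value of a passed interval with $v_1=a_1t(\tau^*)>0$. The case $j=2$ is symmetric. This proves the third statement.

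*Applying Lemma 4.* A left interval of length $p$ in the window starts at a parameter $\tau$ with $u=\omega-t(\tau)\ge89\delta$. If $u>\omega/2$, the interval is passed. Otherwise $\|p\|<1.2u$, so it satisfies (7). In both cases it is admissible, and Lemma 4 shows that its value is $V_j(T)+o(R_j)$.

Subtracting two such values gives
$$V_j(I)=V_j(I-p)+o(R_j)\tag{8}$$
whenever both $I$ and its translate $I-p$ are left intervals in the window.

Now let $I$ be a left interval of length $\ell\in\mathcal L$ in the window, ending at $\tau'$. If $t(\tau')<\omega$, then $I$ is passed and starts before $\tau_j$. Lemma 4 then gives $V_j(I)=V_j(T_\ell)+o(R_j)$. If $t(\tau')\ge\omega$, apply this to $I-p$ and use (8). Together with the mirror argument, this proves the first statement.

Consequently, every comparison of length $\ell\in\mathcal L$ equals $o(R_j)$ or $\pm D_j(\ell)+o(R_j)$. One of them has absolute value $R_j$, which proves the second statement. ∎

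*Proof (of Lemma 5).* By Claim C, choose $\ell^{(1)},\ell^{(2)}\in\mathcal L$ with $D_j(\ell^{(j)})\ne o(R_j)$. If one of these lengths has this property for both players, call it $\ell$. Otherwise let $\ell=\ell^{(1)}+\ell^{(2)}$. By Claim C(1), $D_j(\ell)\ne o(R_j)$ for both players. Moreover, any left interval of length $\ell$ in the window differs in value from any such right interval by $D_j(\ell)+o(R_j)$.

By Claim C(3), Lemma 3 and monotonicity, there is a positive $\tau\ge\tau^*$ with $\psi_j(\tau)<|D_j(\ell)|/2$ for both players. Since $\|\ell\|\le2\delta$, the interval $P$ is a left interval in the window, and $Q,P'$ are right intervals in the window. Also $V_1(Q)<m_1\le1<V_1(B)$, so $Q\subseteq B$. Both differences in the lemma equal $D_j(\ell)+o(R_j)$, as required. ∎

## Appendix B: Envy-Free Allocations with Three Cuts

*Proof (of Lemma 8).* In this proof, $f,g,M$ denote the changes in the data. Condition (C1) fixes $f$ and $g$ to zero at $\delta$ and $\theta\delta$. Any finitely many other values of $f$ and $g$ may be prescribed freely.

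We may also prescribe $M(s)$ at finitely many points $s\in(\delta,1-\delta)$. The value must lie in $\operatorname{span}(\mathbf 1,\mathbf u)$ if $s\le\frac12$, and in $\operatorname{span}(\mathbf 1,\mathbf v)$ if $s\ge\frac12$. Piecewise linear interpolation, together with (C3), extends any such choice to a perturbation. We call the prescribed values *variables*.

Call a label *near* if it is within $\delta$ of $1$ or $2$. By (2) and (C3), for $r\in[0,\delta]$,
$$\begin{aligned}U(1-r)&=f(r)\mathbf 1+g(\theta r)\mathbf u,& U(1+r)&=(f(\theta r)-g(r))\mathbf 1+g(\theta^2r)(\mathbf 1+\mathbf u),\\ U(2+r)&=-g(r)\mathbf 1-f(\theta r)\mathbf v,& U(2-r)&=(f(r)-g(\theta r))\mathbf 1-f(\theta^2r)(\mathbf 1+\mathbf v).\end{aligned}\tag{9}$$
None of $\mathbf u$, $\mathbf v$, $\mathbf 1+\mathbf u$, $\mathbf 1+\mathbf v$ has a zero coordinate.

Call a label *far* if its fractional part $s$ lies in $(\delta,1-\delta)$. For $s\le\frac12$, equation (1) shows that $U$ at such a label equals $M(s)$, possibly plus a term
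$$\pm E_l\big(f(h(s))\mathbf a+g(\theta h(s))\mathbf c\big).$$
Each $E_l\mathbf c$ lies in $\operatorname{span}(\mathbf 1,\mathbf u)$ and has no zero coordinate. The case $s\ge\frac12$ is symmetric.

The only non-straight labels that are neither near nor far are $\delta$ and $3-\delta$. There $U$ equals $g(\theta^2\delta)\mathbf 1$ and $-f(\theta^2\delta)\mathbf 1$, respectively.

Labels in different classes depend on disjoint sets of variables. Also, $U$ always vanishes at $x^\circ$ and $z^\circ$. So we need to protect at most one label $t'\in\Lambda$, which lies in the class of $t$ and exists only if that class is not special. Below, every relevant variable that we do not mention is set to zero.

If $t$ is fresh, the formulas let us make $U(t)$ any vector in $\operatorname{span}(\mathbf 1,\mathbf u)$, or any vector in $\operatorname{span}(\mathbf 1,\mathbf v)$, depending on $t$. Take $\mathbf u-\mathbf u_i\mathbf 1$ or $\mathbf v-\mathbf v_i\mathbf 1$. The coordinates of $\mathbf u$ are distinct, and so are those of $\mathbf v$, which proves the second statement. Taking $U(t)=\mathbf 1$ proves the first statement for fresh labels. The remaining cases are as follows.

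- *The label $t$ is far, with fractional part $s$.* If $t'$ does not exist or has a different fractional part, set $M(s)=\mathbf 1$. Otherwise $s\ne\frac12$, and by symmetry we may assume $s<\frac12$. Set $g(\theta h(s))=1$, and choose $M(s)$ so that $U(t')=0$. Then $U(t)=\pm E_l\mathbf c$ for some $l$.

- *The label $t$ is $1$ or $2$.* Set $f(0)=1$. Then $U(1)=\mathbf 1$ and $U(2)=-\mathbf v$.

- *The label $t$ is not far and has the class of $\delta$.* Since $t\ne x^\circ,z^\circ$, its formula contains a variable with argument at most $\theta^2\delta$. Set that variable to $1$.

- *The label $t$ is near and $t'$ is far.* By symmetry, assume $t'$ has fractional part $s'<\frac12$. By (9), $U_i(t)$ involves a variable other than $f(h(s'))$. Set it to $1$, and choose $M(s')$ so that $U(t')=0$.

- *Both $t$ and $t'$ are near.* If $t$ involves a variable that $t'$ does not, set that variable to $1$. Otherwise, since distinct near labels involve distinct sets of variables, $t'$ involves three variables and $t$ involves two of them. List the three as $z_0,z_1,z_2$ in order of decreasing argument. Set $z_0=z_1=1$ and $z_2=0$. By (9), $U(t')=0$, and $U(t)$ is $\pm\mathbf 1$, $\mathbf 1+\mathbf u$, or $-(\mathbf 1+\mathbf v)$.

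In every case $U$ vanishes on $\Lambda$ and $U_i(t)\ne0$. ∎
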